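\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Nonlocal degenerate equations with space-dependent noise]
{Nonlocal degenerate parabolic-hyperbolic equations with space-dependent noise: well-posedness for all orders}
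\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence, uniqueness and $L^1$-contraction for stochastic entropy solutions of conservation laws on $\R^d$ with a nonlinear, possibly degenerate, nonlocal diffusion and a noise coefficient depending on both the position and the solution. For the operator $(-\Delta)^\lambda$, Bhauryal, Koley and Vallet obtained uniqueness with such a noise when $\lambda<1/2$. We cover every $\lambda\in(0,1)$, and in fact every symmetric pure-jump L\'evy operator. The flux and the diffusion function need only be locally Lipschitz, with derivatives of polynomial growth, and the noise coefficient may be H\"older continuous. The proof replaces the doubling of variables by an entropy which is selected from the solutions through a minimization problem. It also gives continuous dependence estimates and a convergence rate for viscous approximations.
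\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
du+\big[\LL[A(u)]-\operatorname{div}f(u)\big]\,dt=\Phi(x,u)\,dW(t)&\text{in }Q_T=\R^d\times(0,T),\\
u(0)=u_0&\text{in }\R^d .
\end{cases}
\end{equation}
Here $f:\R\to\R^d$ is the flux, and $A:\R\to\R$ is nondecreasing and may be constant on intervals. The nonlocal operator is
\[
\LL[\varphi](x)=\frac12\int_{\R^d\setminus\{0\}}\big(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\big)\,\mu(dz),
\]
where $\mu$ is a symmetric nonnegative measure with $\int\min(1,|z|^2)\,\mu(dz)<\infty$. The choice $\mu(dz)=c_\lambda|z|^{-d-2\lambda}dz$ gives $(-\Delta)^\lambda$. We fix a stochastic basis $(\Omega,\mathcal F,\mathbb P,(\mathcal F_t))$ satisfying the usual conditions, and a cylindrical $(\mathcal F_t)$-Wiener process $W=\sum_j\beta_je_j$ on a separable Hilbert space $\mathbb H$. The coefficient $\Phi$ takes values in $\mathbb H$, and $\Phi\,dW=\sum_j(\Phi\cdot e_j)\,d\beta_j$. We also use the viscous equation
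\begin{equation}\label{visc}
du+\big[\LL[A(u)]-\operatorname{div}f(u)-\eps\Delta u\big]\,dt=\Phi(x,u)\,dW(t),\qquad u(0)=u_0,\qquad\eps\ge0 .
\end{equation}

\subsection{Stochastic Entropy Formulation}
Let $m\ge0$ be the growth exponent of $f'$ and $A'$, specified in Section~\ref{sec:tech}. Globally Lipschitz nonlinearities correspond to $m=0$. Put
\[
p=2m+2,\qquad X=L^2(\R^d)\cap L^p(\R^d),\qquad N(v)=\|v\|_{L^2}^2+\|v\|_{L^p}^p .
\]
For $r>0$ write $\LL=\LL_r+\LL^r$, where $\LL_r$ contains the jumps $|z|\le r$ and $\LL^r$ the jumps $|z|>r$. The operator $\LL^r$ is bounded on $L^2(\R^d)$. For a bounded continuous function $S$ on $\R$, let $f^S(a)=\int_0^aSf'\,d\xi$ and $A^S(a)=\int_0^aSA'\,d\xi$. For $v\in X$ and $\varphi\in C^2_c(\R^d)$ set
\[
\DD_r(v;S,\varphi)=\int_{\R^d}\Big[-f^S(v)\cdot\nabla\varphi-A^S(v)\LL_r[\varphi]-S(v)\,\varphi\,\LL^r[A(v)]+\eps\,\Delta\varphi\int_0^vS\,d\xi\Big]dx .
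\]

\begin{defi}[Stochastic Entropy Solution]\label{def}
An $X$-valued predictable process $u$ with $\operatorname{ess\,sup}_t\E N(u(t))<\infty$ is an entropy solution of \eqref{visc}, or of \eqref{eq} when $\eps=0$, if the following holds. For every convex $\eta\in C^2(\R)$ with $\eta''$ compactly supported, every $r>0$ and every $0\le\varphi\in C_c^{1,2}([0,T)\times\R^d)$, almost surely
\begin{align}
0\le{}&\int_{\R^d}\eta(u_0)\varphi(0)\,dx+\int_{Q_T}\Big[\eta(u)\partial_t\varphi+\frac12\eta''(u)|\Phi(x,u)|^2\varphi\Big]dx\,dt\notag\\
&+\int_0^T\DD_r(u(t);\eta',\varphi(t))\,dt+\int_0^T\!\!\int_{\R^d}\eta'(u)\,\varphi\,\Phi(x,u)\,dx\,dW(t).\label{entropy}
\end{align}
\end{defi}

\begin{rem}
This is the entropy inequality of \cite{BKV}. By dominated convergence it extends to all convex $\eta\in C^2$ with bounded $\eta''$. Our uniqueness proof uses only translates of a mollified absolute value, so it applies to every solution in the sense of \cite{BKV}.
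\end{rem}

\subsection{Earlier works and outline of this paper}
Without noise, Kru\v zkov's theory \cite{Kr} was extended to linear fractional diffusion by Alibaud \cite{Al} and to nonlinear L\'evy diffusion by Cifani and Jakobsen \cite{CJ}. Optimal continuous dependence estimates are due to Alibaud, Cifani and Jakobsen \cite{ACJ}. For first order equations with multiplicative noise we refer to \cite{FN,DV,CDK,BVW}. Local degenerate diffusions with space-dependent noise are treated in \cite{DHV,DGG}, under regularity assumptions on the diffusivity.

For nonlocal equations with noise, the case of a linear nonlocal term is studied in \cite{BKV0,Ch1}. The closest work to ours is that of Bhauryal, Koley and Vallet \cite{BKV}. They prove well-posedness of \eqref{eq} for $\LL=(-\Delta)^\lambda$ and globally Lipschitz $f$, $A$ and $\Phi=\Phi(u)$. For Lipschitz $\Phi=\Phi(x,u)$, their uniqueness argument requires $\lambda<1/2$ \cite[Section 7]{BKV}. Later work includes a kinetic approach \cite{Ch2} and the analysis of numerical schemes \cite{KV}. In the absence of convection one can also use monotonicity in a negative Sobolev space, as in \cite{WZ}. That method asks the noise to be Lipschitz in the negative norm, which a nonlinear function of $u$ in general is not. We know of no earlier result covering a general Lipschitz $A$ together with a general Lipschitz $\Phi(x,u)$ when $\lambda\ge1/2$.

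The restriction in \cite{BKV} arises as follows. Suppose that the space variable is doubled at scale $\ell$, and that the absolute value is smoothed at scale $\delta$. The noise then produces an error $\ell^2/\delta$, and the nonlocal term produces the errors $\delta/r^{2\lambda}$ and $r^{2-2\lambda}/\ell^2$. These three quantities can tend to zero together only if $\lambda<1/2$. In the present paper they are replaced by
\[
\frac{\ell^2}{\delta}+\delta\,\big(\ell^{-1}+\ell^{-2\lambda}\big),
\]
which can be made small for every $\lambda<1$. Two ingredients lead to this bound.
\begin{itemize}
\item[(a)] We do not smooth all levels of the solution. Near each point we form the distribution function of the values of the two solutions, and project it in $L^2$ onto the distribution functions with slope at most $1/\delta$. The projection defines a convex entropy. It changes the distribution function only on a set of levels of measure at most $\delta$. At every other level the flux and the nonlocal terms satisfy an exact Kato inequality. This is why no continuity of $f'$ or $A'$ is needed.
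\item[(b)] This entropy is random and depends on time. We write it as an average of Kru\v zkov entropies whose thresholds are the quantiles of the projection, and we move the thresholds with the noise during a short time step. Minimality then yields an It\^o inequality. In this way two entropy solutions are compared directly.
\end{itemize}

Several tools are borrowed. The quadratic functional of a mollified kinetic function that we estimate goes back to Perthame \cite{Pe}. The decomposition of $A$ into levels is used in \cite{ACJ}. The quantile formula \eqref{pinball} is known in statistics as the quantile representation of the continuous ranked probability score \cite{GR}. The minimization is a form of isotonic regression, and a finite-dimensional relative is the soft rank of \cite{BTBD}. The treatment of a stochastic integral evaluated at an anticipating threshold is in the spirit of \cite{FN,BVW}.

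Section~\ref{sec:tech} contains the assumptions and the results. Well-posedness is proved in Section~\ref{sec:wp}, and the quantitative estimates in Sections~\ref{sec:cd} and~\ref{sec:rate}. Section~\ref{sec:visc}, which does not depend on the others, constructs the approximate solutions.

\section{Technical Framework and Statement of the Main Results}\label{sec:tech}
The value of the constant $C$ may change between occurrences. We write $\jb a=\max(1,|a|)$, $\|v\|_{BV}=\|v\|_{L^1}+TV(v)$, and
\[
\sigma(r)=\int_{|z|\le r}|z|^2\,\mu(dz),\qquad
\Lambda(\ell)=\frac1\ell+\int\min\Big(1,\frac{|z|^2}{\ell^2}\Big)\,\mu(dz).
\]
Dominated convergence gives, for every $\mu$,
\begin{equation}\label{levy}
\lim_{r\to0}\sigma(r)=0,\qquad\lim_{\ell\to0}\ell^2\Lambda(\ell)=0 .
\end{equation}
Our assumptions, in which $K$ is a constant, are the following.
\begin{enumerate}
\item[\textbf{A.1}] $u_0$ is an $\mathcal F_0$-measurable $X$-valued random variable with $\E N(u_0)<\infty$.
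\item[\textbf{A.2}] $f$ is locally Lipschitz, $f(0)=0$, and $|f'(\xi)|\le K\jb\xi^m$ a.e.
\item[\textbf{A.3}] $A$ is locally Lipschitz, $A(0)=0$, and $0\le A'(\xi)\le K\jb\xi^m$ a.e.
\item[\textbf{A.4}] There are a finite-valued $0\le g_0\in X$ and nondecreasing $\omega_1,\omega_2:[0,\infty)\to[0,\infty)$ such that
\begin{gather}
|\Phi(x,a)|\le g_0(x)+K|a|,\label{growth}\\
|\Phi(x,a)-\Phi(y,b)|\le\jb a\,\omega_1(|x-y|)+\omega_2(|a-b|),\label{modulus}\\
\lim_{\ell\to0}\omega_1(\ell)^2\Lambda(\ell)=0,\qquad\lim_{\delta\to0}\omega_2(\delta)^2/\delta=0 .\label{compat}
\end{gather}
\end{enumerate}

\begin{rem}
By \eqref{levy}, Lipschitz dependence on $x$ is admissible for \emph{every} $\mu$. For $(-\Delta)^\lambda$ it suffices that $\Phi$ be H\"older continuous with exponent larger than $\max(1/2,\lambda)$ in $x$ and larger than $1/2$ in $u$. The hypotheses of \cite{BKV}, including those of its Section 7, imply A.1--A.4 with $m=0$ for every $\lambda\in(0,1)$. Taking $m>0$ admits the Burgers flux and the porous medium nonlinearity $A(u)=|u|^mu$.
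\end{rem}

We begin with a standard statement on approximate solutions. Let
\[
\mathcal Q(v)=\iint\big(v(x+z)-v(x)\big)\big(A(v(x+z))-A(v(x))\big)\,\mu(dz)\,dx\ge0 .
\]

\begin{thm}[Existence of Viscous Solutions]\label{thm:visc}
Assume A.1--A.3 and \eqref{growth}. Suppose that $\eps>0$, that $\mu$ is finite, that $f$ and $A$ are globally Lipschitz, and that $\Phi$ is continuous and Lipschitz in its second variable, uniformly in $x$. Then \eqref{visc} has an entropy solution $u\in C([0,T];L^2(\Omega\times\R^d))$ with
\begin{equation}\label{apriori}
\sup_{t\le T}\E N(u(t))+\E\int_0^T\mathcal Q(u(t))\,dt\le C,
\end{equation}
where $C$ depends only on $T$, $K$, $p$, $N(g_0)$ and $\E N(u_0)$.
\end{thm}

The next theorem is the main result.

\begin{thm}[Existence and Uniqueness]\label{thm:main}
Let $\mu$ be any symmetric L\'evy measure, and assume A.1--A.4. Then \eqref{eq} has a unique entropy solution $u$. It belongs to $C([0,T];L^1(\Omega\times B))$ for every ball $B$, and it satisfies \eqref{apriori}. If $v$ is the solution with initial datum $v_0$, then
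\begin{equation}\label{contraction}
\E\|u(t)-v(t)\|_{L^1(\R^d)}\le\E\|u_0-v_0\|_{L^1(\R^d)}\qquad\text{for all }t\in[0,T].
\end{equation}
If $\Phi$ does not depend on $x$, then also $\E\|u(t)\|_{BV}\le\E\|u_0\|_{BV}$.
\end{thm}

For $m=0$ and $\LL=(-\Delta)^\lambda$, the bound \eqref{apriori} gives $A(u)\in L^2(\Omega\times(0,T);H^\lambda(\R^d))$. Theorem~\ref{thm:main} therefore contains \cite[Theorem 2.2]{BKV}, and it removes the restriction $\lambda<1/2$ from \cite[Section 7]{BKV}.

For the quantitative results we put
\[
\vartheta=\max(1,2\lambda),\qquad\gamma=1-\vartheta/2=\min(1/2,1-\lambda).
\]

\begin{thm}[Continuous Dependence Estimates]\label{thm:cd}
Let $\LL=(-\Delta)^\lambda$ with $\lambda\in(0,1)$. Let $u$ and $v$ be the entropy solutions for two sets of data $(u_0,f,A,\Phi)$ and $(v_0,\tilde f,\tilde A,\tilde\Phi)$, which satisfy A.1--A.4 with $m=0$ and have deterministic initial values.
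\begin{itemize}
\item[(a)] Suppose that $\omega_1(s)=\omega_2(s)=Ks$ and $u_0,v_0\in BV(\R^d)$. For every ball $B$, every $h\in\R^d$ and every $t\le T$,
\begin{align*}
\E\|u(t,\cdot+h)-u(t)\|_{L^1(B)}&\le C|h|^\gamma,\\
\E\|u(t)-v(t)\|_{L^1(B)}&\le C\|u_0-v_0\|_{L^1}+C\Big(\|\Phi-\tilde\Phi\|_\infty+\|f'-\tilde f'\|_\infty+\|A'-\tilde A'\|_\infty^{1/\vartheta}\Big)^\gamma .
\end{align*}
\item[(b)] Suppose instead that $\Phi=\tilde\Phi$ does not depend on $x$ and that $v_0\in BV(\R^d)$. With $s=\|A'-\tilde A'\|_\infty$, for every $t\le T$,
\[
\E\|u(t)-v(t)\|_{L^1(\R^d)}\le\|u_0-v_0\|_{L^1}+C\|f'-\tilde f'\|_\infty+C
\begin{cases}
s,&\lambda<1/2,\\
s(1+|\log s|),&\lambda=1/2,\\
s^{1/(2\lambda)},&\lambda>1/2.
\end{cases}
\]
\end{itemize}
The constants depend only on $d,\lambda,T,K$, on the $L^2$ and $BV$ norms of those initial data assumed to be in $BV$, and in (a) on $g_0$ and $B$.
\end{thm}

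Part (b) improves the modulus $s^{1/(1+\lambda)}$ of \cite[Theorem 2.3]{BKV} for every $\lambda$. Its three moduli are those which follow, without noise, from the estimates of \cite{ACJ}.

\begin{cor}[Rate of Convergence]\label{cor:rate}
Let $u$ be as in Theorem~\ref{thm:cd}(a). For $\eps\in(0,1]$, let $u_\eps$ be the solution given by Theorem~\ref{thm:visc} for the same data, with $\mu$ restricted to $\{|z|>\eps^{1/(2-2\lambda)}\}$. Then, for every ball $B$,
\[
\sup_{t\le T}\E\|u_\eps(t)-u(t)\|_{L^1(B)}\le C\eps^{\gamma/2}.
\]
\end{cor}

We do not claim that \eqref{compat} or the exponent $\gamma$ is optimal. The local operator $-\Delta$ is not covered.

\section{Proof of Theorem \ref{thm:main}: Uniqueness and Existence of Entropy Solutions}\label{sec:wp}

\subsection{A Kato type inequality}
We first construct weights. The operator $-\LL$ generates a convolution semigroup $(\pi_t)$ of probability measures, and its domain contains $C_0^2(\R^d)$ \cite[Theorem 31.5]{Sa}. For $\kappa\in(0,1]$ and $R\ge1$ define
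\[
w=\kappa\int_0^\infty e^{-\kappa t}\,\pi_t*w_0\,dt,\qquad w_0(x)=\exp\big(-\sqrt{1+|x|^2}/R\big).
\]
Then $0<w\le1$, $w\in L^1(\R^d)$, $|D^2w|\le2w$ and $(\kappa+\LL)w=\kappa w_0\ge0$. Moreover, for $r\le1$,
\begin{equation}\label{weight}
|\nabla w|\le w/R,\qquad w(x+z)\le e^{|z|}w(x),\qquad-\LL^rw\le(\kappa+3\sigma(r))\,w .
\end{equation}
The last bound follows from $-\LL^rw=-\LL w+\LL_rw$ and Taylor's formula. For fixed $\kappa$, $w$ increases to $1$ locally uniformly as $R\to\infty$.

One comparison estimate will serve for all our results, so we allow different coefficients. Fix $\mu$ and $\Phi$ satisfying A.4, and fix $r,\ell,\delta\in(0,1]$. For $i=1,2$, let $u_i$ be an entropy solution of \eqref{visc} with data $(u_{i,0},f_i,A_i,\mu_i,\Phi_i,\eps_i)$. We assume that these data satisfy A.1--A.3, that $\Phi_i$ is continuous and satisfies \eqref{growth}, and that
\[
\mu_i\le\mu,\qquad\mu_i=\mu\ \text{ on }\{|z|>r\}.
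\]
The small-jump operator of $\mu_i$ is denoted by $\LL_{i,r}$. Set $u_i(0)=u_{i,0}$ and $d_\Phi=\max_i\|\Phi_i-\Phi\|_\infty$. Let $M$ bound $\E N(u_i(t))$ for $t=0$ and for a.e.\ $t$. Let $\TT$ consist of $0$ and of the common Lebesgue points of $u_1,u_2:(0,T)\to L^2(\Omega\times\R^d)$ at which this bound holds. This set has full measure and does not depend on $r,\ell,\delta,w$.

Let $\rho$ be a smooth radial probability density, positive on the open unit ball and zero outside it, and let $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$. Define
\begin{gather*}
\chi_i(t,x,\xi)=\mathbf 1_{u_i(t,x)>\xi},\qquad H_i(t,y,\xi)=\int\chi_i(t,x,\xi)\rho_\ell(y-x)\,dx,\\
H=\tfrac12(H_1+H_2),\qquad V=H(1-H),\qquad\GG(t)=\E\iint V(t,y,\xi)\,w(y)\,d\xi\,dy .
\end{gather*}
All spatial operators applied to $H_i$, $H$ or $V$ act in $y$. Integration in $\xi$ gives
\begin{equation}\label{gini}
\int V\,d\xi=\frac18\sum_{i,j=1}^2\iint|u_i(t,x)-u_j(t,x')|\,\rho_\ell(y-x)\rho_\ell(y-x')\,dx\,dx' .
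\end{equation}
Since $|u_1(x)-u_2(x)|\le\sum_i|u_i(x)-u_j(x')|$ and $\rho_\ell*w\ge e^{-\ell}w$, we obtain
\begin{equation}\label{lower}
e^{-\ell}\,\E\int|u_1(t)-u_2(t)|\,w\,dx\le4\GG(t).
\end{equation}
Replacing $x$ and $x'$ by $y$ in the arguments of $u_i$ and $u_j$ in \eqref{gini}, we also obtain
\begin{equation}\label{upper}
4\GG(0)\le\E\int|u_{1,0}-u_{2,0}|\,w\,dy+2\sum_i\sup_{|h|\le\ell}\E\int|u_{i,0}(y+h)-u_{i,0}(y)|\,w(y)\,dy .
\end{equation}
Finally, set
\begin{align}
\mathsf r(t,y)&=\sum_i\int\Big(|f_1'-f_2'||\nabla H_i|+|A_1'-A_2'||\LL^rH_i|+A_i'|\LL_{i,r}H_i|+\eps_i|\Delta H_i|\Big)d\xi,\label{remainder}\\
\RR(t)&=\E\int_0^t\!\!\int\mathsf r(s,y)\,w(y)\,dy\,ds,\qquad
\Err=\delta\Lambda(\ell)+\frac{\omega_1(\ell)^2+\omega_2(\delta)^2+d_\Phi^2}{\delta}.\notag
\end{align}

\begin{prop}\label{prop:kato}
Let $c=K(R^{-1}+\kappa+3\sigma(r))$. For every $t\in\TT$,
\begin{equation}\label{kato}
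\GG(t)\le e^{cT}\big(\GG(0)+C\,\Err+\RR(t)+c\,mMT\big),
\end{equation}
where $C$ depends only on $d,\rho,K,m,M,T$ and $\|w\|_{L^1}$.
\end{prop}

The proof uses three lemmas. The first one constructs the entropy.

Let $U$ be an integrable function on a probability space with measure $\nu$, and let $F(\xi)=\nu\{U\le\xi\}$. Let $\mathcal K_\delta$ be the set of nondecreasing $\delta^{-1}$-Lipschitz functions $P:\R\to[0,1]$ with $P-\mathbf 1_{[0,\infty)}\in L^2(\R)$. Define
\[
\Gamma(F)=\min_{P\in\mathcal K_\delta}\JJ(F,P),\qquad\JJ(F,P)=\int_\R\big[F(1-F)+(F-P)^2\big]d\xi .
\]
The minimizer is the $L^2$-projection of $F$ onto a closed convex set. It is therefore unique and depends continuously on $F$ in $L^2$. By the Lipschitz bound, it also depends continuously on $F$ in the uniform norm.

For $P\in\mathcal K_\delta$ and $\alpha\in(0,1)$, put
\[
q(\alpha)=\min\{\xi:P(\xi)\ge\alpha\},\qquad\zeta(\alpha)=q(\alpha)-\delta(\alpha-\tfrac12).
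\]
Then $q(\alpha)\le\xi$ if and only if $\alpha\le P(\xi)$. The Lipschitz bound on $P$ is equivalent to $\zeta$ being nondecreasing. Consequently, if $\phi$ is bounded and $\zeta+\phi$ is nondecreasing, then $q+\phi$ agrees a.e.\ with the quantile function of an element of $\mathcal K_\delta$. We call such a $\phi$ \emph{admissible}. Fubini's theorem gives
\[
\int_{-\infty}^aP^2d\xi=\int_0^12\alpha(a-q)^+d\alpha,\qquad\int_a^\infty(1-P)^2d\xi=\int_0^12(1-\alpha)(q-a)^+d\alpha,
\]
and hence
\begin{equation}\label{pinball}
\JJ(F,P)=\iint(\mathbf 1_{U\le\xi}-P(\xi))^2d\xi\,d\nu=\int\!\!\int_0^1\Big[|U-q(\alpha)|+(2\alpha-1)(U-q(\alpha))\Big]d\alpha\,d\nu .
\end{equation}

\begin{lem}\label{lem:profile}
Let $P$ be the minimizer, let $q$ be its quantile function, and let $S=2P-1$. There is an open set $O\subset\R$ with $|O|\le\delta$ and the following properties.
\begin{itemize}
\item[(i)] $P=F$ outside $O$. In particular, $0\le\Gamma(F)-\int F(1-F)\,d\xi\le\delta$.
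\item[(ii)] If $\psi$ is measurable with values in $[0,1]$ and $\bar\psi=\int\psi\,d\nu$, then
\[
\int S(U)\,\psi\,d\nu\le\bar\psi(1-\bar\psi).
\]
Equality holds for $\psi=\mathbf 1_{U>\xi}$ whenever $\xi\notin O$.
\item[(iii)] For every $j\ge0$, $\ \delta^{-1}\int_O\jb\xi^jd\xi\le\int_0^1\jb{q}^jd\alpha\le2^j\int\jb U^jd\nu$.
\end{itemize}
\end{lem}

\begin{proof}
If $\phi$ is admissible, so is $s\phi$ for $s\in[0,1]$. Since $q$ is strictly increasing, each value of $U$ equals $q(\alpha)$ for at most one $\alpha$. We may thus differentiate \eqref{pinball} along $q+s\phi$ at $s=0^+$, by dominated convergence. This gives
\begin{equation}\label{euler}
\int_0^1\big(\nu\{P(U)<\alpha\}-\alpha\big)\phi(\alpha)\,d\alpha\ge0 .
\end{equation}
Consider the continuous function on $[0,1]$
\[
\Xi(\alpha)=\int_\alpha^1\big(\nu\{P(U)<s\}-s\big)ds=\frac{(1-\alpha)^2}2-\int(P(U)-\alpha)^+d\nu .
\]
Clearly $\Xi(1)=0$. The choices $\phi=\pm1$ and $\phi=\mathbf 1_{(\alpha,1)}$ in \eqref{euler} give $\Xi(0)=0$ and $\Xi\ge0$. Let $d\zeta$ be the Stieltjes measure of $\zeta$, and let $J\subset(0,1)$ be a compact interval. The function $\phi(\alpha)=-d\zeta(J\cap(0,\alpha))$ is admissible, and \eqref{euler} gives $\int_J\Xi\,d\zeta\le0$. Hence $q$ is affine with slope $\delta$ on each component of $\{\Xi>0\}$. It follows that the open set
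\[
O=\{\xi:\Xi(P(\xi))>0\}
\]
satisfies $P'=1/\delta$ on $O$, and so $|O|\le\delta$.

Let $\xi\notin O$ and $\alpha=P(\xi)$. Then $\alpha$ minimizes $\Xi$ on $[0,1]$. The signs of the one-sided derivatives of $\Xi$ at $\alpha$ give
\[
\nu\{P(U)\le\alpha\}\le\alpha\le\nu\{P(U)<\alpha\};
\]
the first inequality is trivial if $\alpha=1$, and the second if $\alpha=0$. Since $\{P(U)<\alpha\}\subset\{U\le\xi\}\subset\{P(U)\le\alpha\}$, we get $F(\xi)=\alpha$. This proves (i).

For (ii), put $\alpha=1-\bar\psi$. Then
\[
\int S(U)\psi\,d\nu=(2\alpha-1)(1-\alpha)+2\int(P(U)-\alpha)\psi\,d\nu\le\alpha(1-\alpha)-2\Xi(\alpha),
\]
because $(P(U)-\alpha)\psi\le(P(U)-\alpha)^+$. If $\psi=\mathbf 1_{U>\xi}$ with $\xi\notin O$, then $\alpha=F(\xi)=P(\xi)$. In that case $\Xi(\alpha)=0$ and $(P(U)-\alpha)\psi=(P(U)-\alpha)^+$, so equality holds.

The first inequality in (iii) follows from $P'=1/\delta$ on $O$. Between the $\alpha$-quantiles of $P$ and $F$ we have $P\ne F$. By (i), these quantiles differ by at most $\delta\le1$, which gives the second inequality.
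\end{proof}

Now fix $y\in\R^d$ and let $\varphi=\rho_\ell(y-\cdot)$. We apply the construction on $\{1,2\}\times\R^d$, where $\nu$ equals $\frac12\varphi(x)\,dx$ on each copy of $\R^d$, to the function $U_t(i,x)=u_i(t,x)$. Its distribution function is $F_t=1-H(t,y,\cdot)$. Let $S_t$ be the corresponding function of Lemma~\ref{lem:profile}. By continuity of the projection, $S_t$ is adapted and jointly measurable in all variables, including $y$. Write
\[
\overline\DD_t(S)=\frac12\sum_i\DD_r^i(u_i(t);S,\varphi),\qquad Y_t=1+N(u_1(t))+N(u_2(t)),
\]
where $\DD_r^i$ is formed with the $i$-th set of data. The functional $\overline\DD_t$ is linear in $S$. By A.2 and A.3,
\begin{equation}\label{Dbound}
|\overline\DD_t(S)|\le C\|S\|_\infty Y_t,
\end{equation}
with a constant that may depend on $r$, $\ell$ and $\eps_i$.

The second lemma deals with the stochastic terms.

\begin{lem}\label{lem:ito}
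For every $t\in\TT$,
\[
\E\Gamma(F_t)\le\E\Gamma(F_0)+\E\int_0^t\big[\overline\DD_s(S_s)+\mathsf n_s\big]ds,
\qquad
\mathsf n_s=\frac3\delta\Big(\omega_1(\ell)^2\int\jb{U_s}^2d\nu+\omega_2(\delta)^2+d_\Phi^2\Big).
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on all the fixed parameters. None of them enters the conclusion.

\smallskip
\noindent\textbf{Step 1} (Fixed thresholds).
Let $0<\theta\le\delta/2$, and let $\varrho_\theta$ be a smooth even probability density supported in $[-\theta,\theta]$. Put $\eta=|\cdot|*\varrho_\theta$, so that $\eta''=2\varrho_\theta$. With $G_t(i,x)=\Phi_i(x,u_i(t,x))$, define for $k\in\R$
\begin{gather*}
E_t(k)=\int\eta(U_t-k)\,d\nu,\qquad\Sigma_t(k)=\int\eta'(U_t-k)\,G_t\,d\nu,\\
D_t(k)=\overline\DD_t\big(\eta'(\cdot-k)\big)+\frac12\int\eta''(U_t-k)|G_t|^2d\nu .
\end{gather*}
Primes on these functions denote derivatives in $k$. By \eqref{growth}, \eqref{Dbound} and Minkowski's inequality,
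\begin{equation}\label{fields}
\|D_t\|_\infty+\|D_t'\|_\infty+\|\Sigma_t\|_\infty^2+\|\Sigma_t'\|_\infty^2+\|\Sigma_t''\|_{L^2(\R;\mathbb H)}^2\le CY_t .
\end{equation}
In the uniform norm, $D_t$ and $\Sigma_t'$ are continuous functions of $(u_1(t),u_2(t))\in X^2$. They are thus Bochner integrable in $t$, with values in $L^1(\Omega;C_b(\R))$ and $L^1(\Omega;C_b(\R;\mathbb H))$ respectively. Hence, for a.e.\ $s\in\TT$,
\begin{equation}\label{lebesgue}
\int_s^{s+h}\E\big(\|D_\tau-D_s\|_\infty+\|\Sigma_\tau'-\Sigma_s'\|_\infty\big)d\tau=o(h)\qquad\text{as }h\downarrow0 .
\end{equation}

Let $s<t$ belong to $\TT$. Use \eqref{entropy} with the entropy $\eta(\cdot-k)$ and with test functions approximating $\mathbf 1_{[s,t]}\varphi$. For each $k$ we obtain, almost surely,
\begin{equation}\label{fixed}
E_t(k)\le E_s(k)+\int_s^tD_\tau(k)\,d\tau+\int_s^t\Sigma_\tau(k)\,dW(\tau).
\end{equation}
This remains true if $k$ is a simple $\mathcal F_s$-measurable random variable. By \eqref{fields} and dominated convergence, it then holds for every real $\mathcal F_s$-measurable $k$.

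Let $F_t^\theta=F_t*\varrho_\theta$ and $\mathsf g(t)=\E\Gamma(F_t^\theta)$. If $P\in\mathcal K_\delta$ has an integrable quantile function $q$, then \eqref{pinball} gives
\[
\JJ(F_t^\theta,P)=\JJ_t[q]:=\int_0^1\big[E_t(q(\alpha))-(2\alpha-1)q(\alpha)\big]d\alpha .
\]
From now on, $q$ and $\zeta$ belong to the minimizer $P_s^\theta$ for $F_s^\theta$. They are $\mathcal F_s$-measurable, and $\E\int_0^1|q|\,d\alpha<\infty$ by Lemma~\ref{lem:profile}(iii). Taking $k=q(\alpha)$ in \eqref{fixed}, we find
\begin{equation}\label{onesided}
\mathsf g(t)\le\E\JJ_t[q]\le\mathsf g(s)+C(t-s)\qquad\text{for all }s<t\text{ in }\TT .
\end{equation}

\smallskip
\noindent\textbf{Step 2} (Moving the thresholds).
Fix $s\in\TT$ satisfying \eqref{lebesgue}, and write $h=t-s$. For fixed $\alpha$, abbreviate $q=q(\alpha)$ and consider the $L^2(\R)$-valued stochastic integral
\[
Z=\int_s^t\Sigma_\tau''(q+\cdot)\,dW(\tau),\qquad\E\|Z\|_{L^2}^2\le Ch .
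\]
Apply \eqref{fixed} at $q+k$, with $k$ deterministic, and expand $\Sigma_\tau(q+k)$ to first order in $k$. Bounded linear functionals commute with stochastic integration. The stochastic integral of the Taylor remainder is therefore $\int_0^k(k-l)Z(l)\,dl$, which is at most $|k|^{3/2}\|Z\|_{L^2}$. Thus
\begin{align}
E_t(q+k)\le{}&E_s(q+k)+\int_s^tD_\tau(q+k)\,d\tau+\int_s^t\Sigma_\tau(q)\,dW\notag\\
&+k\int_s^t\Sigma_\tau'(q)\,dW+|k|^{3/2}\|Z\|_{L^2}.\label{moving}
\end{align}
Both sides are continuous in $k$. Hence \eqref{moving} holds almost surely for all $k$ at once, and any random variable may be substituted for $k$.

Let $b:\R\to\operatorname{span}(e_1,\dots,e_n)$ be deterministic, bounded and Lipschitz. Set
\[
\Theta=\sum_{j\le n}(\beta_j(t)-\beta_j(s))e_j,\qquad k(\alpha)=b(\zeta(\alpha))\cdot\Theta .
\]
On the event $\{\operatorname{Lip}(b)|\Theta|\le1\}$, the map $a\mapsto a+b(a)\cdot\Theta$ is nondecreasing. There $k$ is admissible, so $\Gamma(F_t^\theta)\le\JJ_t[q+k]$. On the complementary event,
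\[
\Gamma(F_t^\theta)\le\JJ_t[q]\le\JJ_t[q+k]+2\|b\|_\infty|\Theta|\le\JJ_t[q+k]+C|\Theta|^3 .
\]
Since $\Theta$ is independent of $\mathcal F_s$, we have $\E k(\alpha)=0$. Therefore
\begin{equation}\label{increment}
\mathsf g(t)-\mathsf g(s)\le\int_0^1\E\big[E_t(q+k)-E_s(q)\big]d\alpha+O(h^{3/2}).
\end{equation}
We insert \eqref{moving}. Independence, It\^o's isometry, \eqref{fields} and \eqref{lebesgue} give, uniformly in $\alpha$,
\begin{align*}
\E\big[E_s(q+k)-E_s(q)\big]&=\tfrac h2\,\E\big[E_s''(q)|b(\zeta)|^2\big]+O(h^{3/2}),\\
\E\int_s^tD_\tau(q+k)\,d\tau&=h\,\E D_s(q)+o(h),\\
\E\Big[k\int_s^t\Sigma_\tau'(q)\,dW\Big]=\E\int_s^tb(\zeta)\cdot\Sigma_\tau'(q)\,d\tau&=h\,\E\big[b(\zeta)\cdot\Sigma_s'(q)\big]+o(h),\\
\E\big[|k|^{3/2}\|Z\|_{L^2}\big]&=O(h^{5/4}).
\end{align*}
The remaining stochastic integral has mean zero. Since $\Sigma_s'(q)=-\int\eta''(U_s-q)G_s\,d\nu$, the three terms containing $\eta''$ form a square. Also
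\[
\int_0^1\eta'(\cdot-q(\alpha))\,d\alpha=\varrho_\theta*(2P_s^\theta-1)=:S_s^\theta .
\]
We conclude from \eqref{increment} that
\begin{equation}\label{dini}
\limsup_{t\downarrow s,\ t\in\TT}\frac{\mathsf g(t)-\mathsf g(s)}{t-s}\le\E\overline\DD_s(S_s^\theta)+\E\int\!\!\int_0^1\varrho_\theta(U_s-q(\alpha))\,\big|G_s-b(\zeta(\alpha))\big|^2d\alpha\,d\nu .
\end{equation}

\smallskip
\noindent\textbf{Step 3} (The It\^o correction).
The slope constraint gives
\[
\int_0^1\varrho_\theta(U_s-q(\alpha))\,d\alpha=\int\varrho_\theta(U_s-\xi)\,(P_s^\theta)'(\xi)\,d\xi\le\frac1\delta .
\]
Wherever $\varrho_\theta(U_s-q(\alpha))\neq0$, we have $|U_s-\zeta(\alpha)|\le\theta+\delta/2\le\delta$. The exceptional set of times in \eqref{lebesgue} does not depend on $b$. We may thus let $b\to\Phi(y,\cdot)$ pointwise in \eqref{dini}, keeping a uniform bound $|b(a)|\le C\jb a$, and apply dominated convergence. On the support of the integrand, \eqref{modulus} yields
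\[
|G_s-\Phi(y,\zeta(\alpha))|\le d_\Phi+\jb{U_s}\omega_1(\ell)+\omega_2(\delta).
\]
The left side of \eqref{dini} is therefore at most $\E[\overline\DD_s(S_s^\theta)+\mathsf n_s]$.

\smallskip
\noindent\textbf{Step 4} (Integration in time and passage to the limit $\theta\to0$).
By \eqref{onesided}, $\mathsf g(t)-Ct$ extends from $\TT$ to a nonincreasing function on $[0,T)$. The increment of a nonincreasing function is at most the integral of its a.e.\ derivative. Hence
\[
\mathsf g(t)\le\mathsf g(0)+\E\int_0^t\big[\overline\DD_s(S_s^\theta)+\mathsf n_s\big]ds,\qquad t\in\TT .
\]
By \eqref{pinball}, $|\Gamma(F_t^\theta)-\Gamma(F_t)|\le2\theta$. Since $F_s^\theta-F_s\to0$ in $L^2(\R)$, we also have $S_s^\theta\to S_s$ uniformly. The lemma follows from \eqref{Dbound} and dominated convergence.
\end{proof}

The third lemma deals with the flux and the nonlocal terms. It is a deterministic statement.

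\begin{lem}\label{lem:drift}
Let $\mathsf a=\min(A_1',A_2')$. With $C$ depending only on $d,\rho,K$ and $m$,
\[
\overline\DD_t(S_t)\le\int\big(f_1'\cdot\nabla V-\mathsf a\,\LL^rV\big)(t,y,\xi)\,d\xi+C\delta\Lambda(\ell)\int\jb{U_t}^md\nu+\mathsf r(t,y).
\]
\end{lem}

\begin{proof}
We omit $t$. The function $S$ and the set $O$ are those attached to the fixed point $y$; they are never differentiated in $y$. We have
\[
f_i^S(u_i(x))=\int S(\xi)f_i'(\xi)\big(\chi_i(x,\xi)-\mathbf 1_{\xi<0}\big)d\xi,
\]
and similar formulas for the other nonlinearities. The functions $\nabla\varphi$, $\Delta\varphi$ and $\LL_{i,r}\varphi$ have integral zero. By Fubini's theorem,
\begin{equation}\label{levels}
\DD_r^i(u_i;S,\varphi)=\int\Big[S\,\big(f_i'\cdot\nabla H_i-A_i'\,\LL_{i,r}H_i+\eps_i\Delta H_i\big)+A_i'\,I_i\Big]d\xi,
\end{equation}
where
\[
I_i(\xi)=\int_{|z|>r}\int S(u_i(x))\big(\chi_i(x+z,\xi)-\chi_i(x,\xi)\big)\varphi(x)\,dx\,\mu(dz).
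\]
As $S$ is nondecreasing, $\big(S(u_i(x))-S(\xi)\big)\big(\chi_i(x+z,\xi)-\chi_i(x,\xi)\big)\le0$. Moreover $\int\chi_i(x+z,\xi)\varphi(x)\,dx=H_i(y+z,\xi)$. Hence, at every level $\xi$,
\begin{equation}\label{crude}
I_i\le-S\,\LL^rH_i\le|\LL^rH_i| .
\end{equation}
Put $I=\frac12(I_1+I_2)$. Since $0\le A_i'-\mathsf a\le|A_1'-A_2'|$ and $|S|\le1$, \eqref{levels} and \eqref{crude} give
\[
\overline\DD(S)\le\int\big(Sf_1'\cdot\nabla H+\mathsf aI\big)d\xi+\mathsf r .
\]

Suppose first that $\xi\notin O$. Then $S(\xi)=1-2H(y,\xi)$ by Lemma~\ref{lem:profile}(i), so $S\nabla H=\nabla V$ at $(y,\xi)$. Apply the inequality of Lemma~\ref{lem:profile}(ii) to $\psi(i,x)=\chi_i(x+z,\xi)$, and its equality case to $\psi(i,x)=\chi_i(x,\xi)$. The result is
\[
I(\xi)\le\int_{|z|>r}\big(V(y+z,\xi)-V(y,\xi)\big)\mu(dz)=-\LL^rV(y,\xi).
\]
Thus $Sf_1'\cdot\nabla H+\mathsf aI\le f_1'\cdot\nabla V-\mathsf a\LL^rV$ outside $O$.

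Suppose next that $\xi\in O$. The functions $H_i$ and $V$ take values in $[0,1]$, and their first and second derivatives in $y$ are bounded by $C/\ell$ and $C/\ell^2$. By the symmetry of $\mu$,
\[
|\nabla H_i|+|\nabla V|+|\LL^rH_i|+|\LL^rV|\le C\Lambda(\ell).
\]
In view of \eqref{crude}, the preceding inequality holds on $O$ with the additional term $CK\jb\xi^m\Lambda(\ell)$. We integrate this term over $O$ by Lemma~\ref{lem:profile}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kato}]
Combine Lemmas~\ref{lem:ito} and~\ref{lem:drift} with the bounds $\int V\,d\xi\le\Gamma(F_t)\le\int V\,d\xi+\delta$. Multiplying by $w(y)$ and integrating in $y$, we get
\[
\GG(t)\le\GG(0)+C\,\Err+\RR(t)+\E\int_0^t\!\!\iint\big(f_1'\cdot\nabla V-\mathsf a\,\LL^rV\big)w\,d\xi\,dy\,ds .
\]
The last integral converges absolutely, because $\int\jb\xi^m(V+|\nabla V|)\,d\xi\le C_\ell Y_s$ uniformly in $y$. For each $\xi$ we move $\nabla$ and $\LL^r$ onto $w$. As $\mathsf a\ge0$ and $V\ge0$, \eqref{weight} bounds this term by
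\[
c\,\E\int_0^t\!\!\iint\jb\xi^m\,V\,w\,d\xi\,dy\,ds .
\]
Now $\jb\xi^m\le1+m|\xi|^{m+1}\mathbf 1_{|\xi|>1}$ and $V\le|H-\mathbf 1_{\xi<0}|$. Since $m+2\le p$ and $w\le1$, the last expression is at most $c\int_0^t\GG(s)\,ds+c\,mMT$. Gronwall's lemma gives \eqref{kato}.
\end{proof}

We record how the remainder is estimated. Each of $\nabla H_i$, $\LL^rH_i$, $\LL_{i,r}H_i$ and $\Delta H_i$ has the form $\mathsf k*\chi_i$, where the kernel $\mathsf k$ is obtained by applying the same operator to $\rho_\ell$. These kernels are integrable and have integral zero. For a nondecreasing locally Lipschitz function $\Psi$, it follows that
\begin{equation}\label{kernel}
\int\Psi'(\xi)\,|\mathsf k*\chi_i(y,\xi)|\,d\xi\le\int|\mathsf k(h)|\,\big|\Psi(u_i(y-h))-\Psi(u_i(y))\big|\,dh .
\end{equation}
We have $\|\LL_{i,r}\rho_\ell\|_{L^1}\le C\sigma(r)\ell^{-2}$ and $\|\Delta\rho_\ell\|_{L^1}\le C\ell^{-2}$. Since $u_i$, $A_i(u_i)$ and $w$ are square integrable, the last two terms of \eqref{remainder} contribute to $\RR(T)$ at most
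\begin{equation}\label{small}
C\ell^{-2}\big(\sigma(r)+\eps_1+\eps_2\big).
\end{equation}

\subsection{Well-posedness}
In this subsection we take $\ell$ small and
\[
\delta=\big(\omega_1(\ell)+\ell\big)\Lambda(\ell)^{-1/2}.
\]
Both $\delta\Lambda(\ell)$ and $\omega_1(\ell)^2/\delta$ are then at most $(\omega_1(\ell)+\ell)\Lambda(\ell)^{1/2}$. By \eqref{levy} and \eqref{compat},
\begin{equation}\label{errzero}
\delta\Lambda(\ell)+\frac{\omega_1(\ell)^2+\omega_2(\delta)^2}\delta\longrightarrow0\qquad\text{as }\ell\to0 .
\end{equation}
We write $c_0=K(R^{-1}+\kappa)$.

\subsubsection{Uniqueness of the Entropy Solution}
Let $u_1$ and $u_2$ be entropy solutions of \eqref{eq} with the same coefficients. Then $d_\Phi=0$, and the first two terms of \eqref{remainder} vanish. Let $r\to0$ in \eqref{kato}; by \eqref{small}, $\RR(T)\to0$. Next let $\ell\to0$, using \eqref{lower}, \eqref{upper}, \eqref{errzero} and the continuity of translations in $L^2$. For $t\in\TT$ we obtain
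\[
\E\int|u_1(t)-u_2(t)|\,w\,dx\le e^{c_0T}\Big(\E\int|u_{1,0}-u_{2,0}|\,w\,dx+4c_0\,mMT\Big).
\]
Letting $R\to\infty$ and then $\kappa\to0$ proves \eqref{contraction} for a.e.\ $t$. Uniqueness follows.

\subsubsection{Existence of an Entropy Solution}
Let $f_n$ and $A_n$ be the compositions of $f$ and $A$ with the truncation of the argument to $[-n,n]$. Let $\mu_n$ be the restriction of $\mu$ to $\{|z|>1/n\}$, and let $\eps_n=1/n$. Let $\Phi_n(x,\cdot)$ be the piecewise affine interpolant of $\Phi(x,\cdot)$ on the grid $\frac1n\mathbb Z$. Then $\Phi_n$ is continuous, satisfies \eqref{growth}, and is $n\omega_2(1/n)$-Lipschitz in its second variable. Moreover $\|\Phi_n-\Phi\|_\infty\le\omega_2(1/n)$. Theorem~\ref{thm:visc} provides entropy solutions $u^n$ for these data, with initial value $u_0$, which satisfy \eqref{apriori} uniformly in $n$.

Apply Proposition~\ref{prop:kato} to $u^n$ and $u^{n'}$, where $n'\ge n>1/r$. Both $|f_n'-f_{n'}'|$ and $|A_n'-A_{n'}'|$ are bounded a.e.\ by $\Psi'(\xi)=K|\xi|^m\mathbf 1_{|\xi|>n}$. Its primitive with $\Psi(0)=0$ satisfies $|\Psi(a)|\le K|a|^p/n$. By \eqref{kernel}, the first two terms of \eqref{remainder} contribute $O(1/n)$ to $\RR(T)$, for fixed $r$ and $\ell$. We let $n,n'\to\infty$, then $r\to0$, and then $\ell\to0$. As above, and since the $u^n$ are continuous in time,
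\[
\limsup_{n,n'\to\infty}\ \sup_{t\le T}\E\int|u^n(t)-u^{n'}(t)|\,w\,dx\le4e^{c_0T}c_0\,mMT .
\]
Given a ball $B$, we can make $c_0$ arbitrarily small while keeping $w\ge1/2$ on $B$: choose $\kappa$ small and then $R$ large. Hence $(u^n)$ is a Cauchy sequence in $C([0,T];L^1(\Omega\times B))$ for every $B$. Its limit $u$ is predictable, and a subsequence converges a.e. By Fatou's lemma, $u$ satisfies \eqref{apriori}.

It remains to pass to the limit in \eqref{entropy}, for fixed $\eta$, $r$ and $\varphi$.
\begin{itemize}
\item The functions $\eta(u^n)$, $f_n^{\eta'}(u^n)$ and $A_n^{\eta'}(u^n)$ converge a.e.\ and are bounded in $L^2(\Omega\times(0,T)\times B)$. They thus converge in $L^1$ of this set. The small-jump operators applied to $\varphi$ converge uniformly, with supports in a fixed compact set. The viscous term tends to zero.
\item $A_n(u^n)\to A(u)$ weakly in $L^2(\Omega\times Q_T)$, and $\eta'(u^n)\varphi\to\eta'(u)\varphi$ strongly in that space. This handles the term with the bounded operator $\LL^r$.
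\item The It\^o correction converges by dominated convergence, since $\eta''$ has compact support.
\item The stochastic integrands converge weakly in $L^2(\Omega\times(0,T);\mathbb H)$. The stochastic integrals therefore converge weakly in $L^2(\Omega)$.
\end{itemize}
Multiplying \eqref{entropy} by the indicator of an arbitrary event and taking expectations, we see that $u$ is an entropy solution.

\subsubsection{Stability and the BV Bound}
By uniqueness, every entropy solution has the time-continuous representative just constructed. Fatou's lemma extends \eqref{contraction} to all $t\in[0,T]$.

Suppose that $\Phi$ does not depend on $x$. Then \eqref{growth} forces $\Phi(0)=0$, so the zero function is a solution, and so is every spatial translate of $u$. By \eqref{contraction},
\begin{equation}\label{bv}
\E\|u(t)\|_{L^1}\le\E\|u_0\|_{L^1},\qquad\E\|u(t,\cdot+h)-u(t)\|_{L^1}\le\E\|u_0(\cdot+h)-u_0\|_{L^1}.
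\end{equation}
Divide by $|h|$ and let $h\to0$ in a fixed direction. By Fatou's lemma, the expected variation in that direction does not increase. Averaging over directions gives the bound on the total variation. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:cd}: Continuous Dependence Estimates}\label{sec:cd}
Here $m=0$, so the last term of \eqref{kato} vanishes. For the fractional Laplacian we have $\Lambda(\ell)\le C\ell^{-\vartheta}$ and, uniformly in $r$,
\begin{equation}\label{frackernel}
|\LL^r\rho_\ell(h)|\le C(\ell+|h|)^{-d-2\lambda}.
\end{equation}
For $|h|\le2\ell$, this holds because the second differences of $\rho_\ell$ are bounded by $C\ell^{-d}\min(1,|z|^2/\ell^2)$. For $|h|>2\ell$, it holds because only jumps with $|z|\ge|h|/2$ contribute. Estimates obtained below for $t\in\TT$ extend to all $t$ by continuity and Fatou's lemma.

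\smallskip
\noindent\textbf{Part (a).}
Use the weight with $\kappa=R=1$, and take $\delta=\ell^{1+\vartheta/2}$. Then
\begin{equation}\label{errrate}
\Err\le C\ell^\gamma\qquad\text{whenever }d_\Phi\le\ell\le1 .
\end{equation}
First apply Proposition~\ref{prop:kato} with $u_1=u_2=u$, and let $r\to0$. By \eqref{upper}, $\GG(0)\le C\ell$, and so $\GG(t)\le C\ell^\gamma$. The function $\rho*\rho$ is bounded below on the closed unit ball. Thus \eqref{gini} and \eqref{weight} give
\[
\ell^{-d}\,\E\iint_{|x-x'|\le\ell}|u(t,x)-u(t,x')|\,w(x)\,dx\,dx'\le C\ell^\gamma .
\]
For $|h|=\ell/2$, average the inequality $|u(x+h)-u(x)|\le|u(x+h)-u(x')|+|u(x')-u(x)|$ over $|x'-x|\le\ell/2$. For $|h|>1/2$, use the $L^2$ bound. We find
\begin{equation}\label{translation}
\E\int|u(t,x+h)-u(t,x)|\,w(x)\,dx\le C\min(1,|h|^\gamma).
\end{equation}
This proves the first assertion, since $w$ is bounded below on $B$. The same estimate holds for $v$.

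Now take $u_1=u$ and $u_2=v$. Since $\gamma<\vartheta$ and $2\lambda\le\vartheta$,
\[
\int(\ell+|h|)^{-d-2\lambda}\min(1,|h|^\gamma)\,dh\le C\ell^{\gamma-\vartheta}.
\]
By \eqref{kernel}, \eqref{small}, \eqref{frackernel} and \eqref{translation},
\[
\limsup_{r\to0}\RR(T)\le C\big(\|f'-\tilde f'\|_\infty\,\ell^{\gamma-1}+\|A'-\tilde A'\|_\infty\,\ell^{\gamma-\vartheta}\big).
\]
Choose $\ell=\|\Phi-\tilde\Phi\|_\infty+\|f'-\tilde f'\|_\infty+\|A'-\tilde A'\|_\infty^{1/\vartheta}$. If $0<\ell\le1$, the second assertion follows from \eqref{lower}, \eqref{upper}, \eqref{kato} and \eqref{errrate}. If $\ell=0$ it follows from \eqref{contraction}, and if $\ell>1$ from the $L^2$ bounds.

\smallskip
\noindent\textbf{Part (b).}
By \eqref{contraction} and the triangle inequality, we may assume that $u_0=v_0$. By \eqref{bv}, both solutions then satisfy \eqref{translation} with right side $C\min(1,|h|)$, uniformly in $w$. Here we can take $\omega_1=0$, and $d_\Phi=0$. Hence $\Err\to0$ as $\delta\to0$ with $\ell$ fixed. In \eqref{kato}, let successively $\delta\to0$, $r\to0$, $R\to\infty$ and $\kappa\to0$. Estimating $\RR$ as before, we get for every $\ell\in(0,1]$
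\[
\E\|u(t)-v(t)\|_{L^1}\le C\Big(\ell+\|f'-\tilde f'\|_\infty+s\int\frac{\min(1,|h|)}{(\ell+|h|)^{d+2\lambda}}\,dh\Big).
\]
The integral is bounded by $C$ if $\lambda<1/2$, by $C(1+|\log\ell|)$ if $\lambda=1/2$, and by $C\ell^{1-2\lambda}$ if $\lambda>1/2$. Recalling that $s\le K$, we conclude by taking $\ell=\min(1,s^{1/\vartheta})$, or by letting $\ell\to0$ if $s=0$.\qed

\section{Proof of Corollary \ref{cor:rate}: Rate of Convergence}\label{sec:rate}
Apply Proposition~\ref{prop:kato} to $u_1=u$ and $u_2=u_\eps$, with
\[
\kappa=R=1,\qquad\ell=\sqrt\eps,\qquad\delta=\ell^{1+\vartheta/2},\qquad r=\eps^{1/(2-2\lambda)} .
\]
Then $r\le\ell$ and $\sigma(r)\le C\ell^2$. The first two terms of \eqref{remainder} vanish. The kernels $\LL_{i,r}\rho_\ell$ and $\eps\Delta\rho_\ell$ of the other two are bounded in $L^1$ and supported in $\{|h|\le2\ell\}$.

Put $\mathsf e(t)=\E\int|u_\eps(t)-u(t)|\,w\,dx$. For $|h|\le2\ell$, the triangle inequality, \eqref{weight} and \eqref{translation} give
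\[
\E\int|u_\eps(t,x+h)-u_\eps(t,x)|\,w(x)\,dx\le C\big(\ell^\gamma+\mathsf e(t)\big).
\]
By \eqref{kernel}, $\RR(t)\le C\ell^\gamma+C\int_0^t\mathsf e(s)\,ds$. Now \eqref{lower}, \eqref{upper}, \eqref{kato} and \eqref{errrate} yield
\[
\mathsf e(t)\le C\ell^\gamma+C\int_0^t\mathsf e(s)\,ds .
\]
Gronwall's lemma gives $\mathsf e(t)\le C\eps^{\gamma/2}$.\qed

\section{Proof of Theorem \ref{thm:visc}: Existence of Viscous Solutions}\label{sec:visc}
We use \cite[Theorem 4.2.4]{PR}. It states that a stochastic evolution equation in a Gelfand triple has a unique variational solution if its coefficients are hemicontinuous, weakly monotone, coercive and bounded. We work in the triple $H^1(\R^d)\subset L^2(\R^d)\subset H^{-1}(\R^d)$.

Since $\mu$ is finite, the map $v\mapsto\operatorname{div}f(v)-\LL[A(v)]$ is Lipschitz from $L^2$ to $H^{-1}$. The map $v\mapsto\Phi(\cdot,v)$ is Lipschitz from $L^2$ to the Hilbert--Schmidt operators from $\mathbb H$ to $L^2$. In the presence of $\eps\Delta$, the four conditions follow from Young's inequality. We obtain a predictable solution
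\[
u\in L^2(\Omega;C([0,T];L^2(\R^d)))\cap L^2(\Omega\times(0,T);H^1(\R^d)).
\]

Let $\eta\in C^2(\R)$ be convex with bounded $\eta''$. Mollifying the equation in $x$, applying the scalar It\^o formula and removing the mollification gives the standard identity (cf.\ \cite{Ky} and \cite[Appendix A]{DHV})
\begin{align}
d\int\eta(u)\varphi\,dx={}&\int\Big[\eta(u)(\partial_t\varphi+\eps\Delta\varphi)-f^{\eta'}(u)\cdot\nabla\varphi-\eta'(u)\varphi\,\LL[A(u)]\Big]dx\,dt\notag\\
&+\int\eta''(u)\varphi\Big(\frac12|\Phi(x,u)|^2-\eps|\nabla u|^2\Big)dx\,dt+\int\eta'(u)\varphi\,\Phi(x,u)\,dx\,dW .\label{itoformula}
\end{align}
It holds for $\varphi\in C_c^{1,2}$, and also for $\varphi\equiv1$ if $\eta(0)=\eta'(0)=0$.

Since $\eta'$ and $A$ are nondecreasing, $\eta'(a)(A(b)-A(a))\le A^{\eta'}(b)-A^{\eta'}(a)$ for all $a,b$. For $\varphi\ge0$, the symmetry of $\mu$ then gives
\[
-\int\eta'(u)\varphi\,\LL_r[A(u)]\,dx\le-\int A^{\eta'}(u)\,\LL_r[\varphi]\,dx .
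\]
Dropping the term with $|\nabla u|^2$ in \eqref{itoformula}, we obtain \eqref{entropy}.

To prove \eqref{apriori}, let $j\in\{2,p\}$ and $n\ge1$. Take $\varphi\equiv1$, and define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(a)=j(j-1)\min(|a|,n)^{j-2}$. By symmetry,
\[
\int\eta'(u)\LL[A(u)]\,dx=\frac12\iint\big(\eta'(u(x+z))-\eta'(u(x))\big)\big(A(u(x+z))-A(u(x))\big)\mu(dz)\,dx\ge0,
\]
and this equals $\mathcal Q(u)$ when $j=2$. We have $a^2\eta''(a)\le j(j-1)\eta(a)$. Distinguishing the cases $|a|\ge g_0(x)$ and $|a|<g_0(x)$, we deduce from \eqref{growth} that
\[
\eta''(a)|\Phi(x,a)|^2\le C\big(\eta(a)+g_0(x)^j\big),
\]
with $C$ depending only on $K$ and $p$. The stochastic integral in \eqref{itoformula} is a martingale, because $u\in L^2(\Omega;C([0,T];L^2))$. We take expectations, apply Gronwall's lemma, and let $n\to\infty$, so that $\eta(a)$ increases to $|a|^j$. This proves \eqref{apriori}.\qed

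\end{document}
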